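\documentclass[11pt]{article}
\usepackage[top=2cm, bottom=3cm, left=2cm, right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}

\title{A short proof of the existence of singular solutions\\
of semilinear elliptic equations in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujishima, Ioku, Ruf, and Terraneo recently showed that the planar equation
$-\Delta u=f(u)$ has a positive radial singular solution whenever $f$
satisfies two conditions of exponential growth, $(f_1)$ and $(f_2)$.
We give a short, self-contained proof of their theorem, including its
remainder and derivative estimates. Instead of adding a correction to the
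approximate solution, we correct its argument. The equation then becomes
a Lotka--Volterra system in which $f$ enters only through one known
coefficient, and Volterra's first integral provides the energy estimate.
\end{abstract}

\section{Introduction}

Let $D_R\subset\R^2$ be the open disk with center $0$ and radius $R$.
This note concerns positive radial solutions $u\in C^2(D_R\setminus\{0\})$
of the problem
\begin{equation}\label{eq:main}
 -\Delta u=f(u)\quad\text{in }D_R\setminus\{0\},\qquad
 u(x)\to\infty\quad\text{as }x\to0,
\end{equation}
with $f$ of exponential type. Our aim is to simplify the proof of the
existence theorem in \cite{FIRT26}.

Particular nonlinearities were treated in connection with nonuniqueness
for heat equations. Ioku, Ruf, and Terraneo \cite{IRT19} used the explicit
solution $\sqrt{-2\log|x|}$ for $f(s)=s^{-3}e^{s^2}$, and Ibrahim, Kikuchi,
Nakanishi, and Wei \cite{IKNW21} dealt with $f(s)=s(e^{s^2}-1)$.
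For general $f$, Fujishima, Ioku, Ruf, and Terraneo \cite{FIRT25} obtained
an approximate solution from a model equation by means of the
transformation in \cite{FI18}. They corrected it by a fixed point argument,
which needs $f$ to approach the model at a certain rate.

Kikuchi and Kumagai \cite{KK25} avoided the rate condition by starting from
a more accurate expansion, at the price of assumptions on five derivatives
of $\log f$. Finally, the authors of \cite{FIRT25} showed in \cite{FIRT26}
that the rate condition can simply be dropped. This is the result that we
prove again.

We recall the setting of \cite{FIRT25,FIRT26}. The hypotheses are as follows.
\begin{description}
\item[$(f_1)$] There is $s_0>0$ such that $f\in C^2((s_0,\infty))$ and,
for $s>s_0$,
\[
 f(s)>0,\qquad f'(s)>0,\qquad
 F(s):=\int_s^\infty\frac{d\sigma}{f(\sigma)}<\infty.
\]
\item[$(f_2)$] As $s\to\infty$, one has $f'(s)F(s)\to1$ and
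$B_2[f](s)\to B$ for some $B\in[1,\infty)$.
\end{description}
Here and below,
\begin{equation}\label{eq:Bj}
 \frac1{B_1[f]}=(-\log F)(1-f'F),\qquad
 \frac1{B_2[f]}=f'F\,(-\log F)^2\left(\frac{ff''F}{f'}-1\right).
\end{equation}
Write $r=|x|$. The number $B$ selects a model nonlinearity $g$, with
$G(s)=\int_s^\infty d\sigma/g(\sigma)$, and a singular solution $v$ of
$-\Delta v=g(v)$. If $B>1$ and $B'=B/(B-1)$, they are
\[
 g(s)=\frac4{BB'}s^{1-2B'}e^{s^{B'}},\qquad
 G(s)=\frac B4(s^{B'}+1)e^{-s^{B'}},\qquad
 v(r)=\Bigl(\log\frac1{r^2}\Bigr)^{1/B'},
\]
and if $B=1$, they are
\[
 g(s)=4e^{e^s-2s},\qquad G(s)=\frac14(e^s+1)e^{-e^s},\qquad
 v(r)=\log\log\frac1{r^2}.
\]
For small $r>0$, the approximate solution $\widetilde u$ is determined by
\begin{equation}\label{eq:profile}
 F(\widetilde u(r))=G(v(r))=\frac B4r^2\Bigl(\log\frac1{r^2}+1\Bigr),
\end{equation}
and the distance of $f$ from the model is measured by
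\[
 R_j(r)=\left|\frac1{B_j[f](\widetilde u(r))}-\frac1{B_j[g](v(r))}\right|,
 \qquad j=1,2,
\]
where $B_j[g]$ is given by \eqref{eq:Bj} with $g,G$ in place of $f,F$.
The rate condition of \cite{FIRT25}, called $(f_3)$ there, is
$R_1+R_2=o(|\log r|^{-1/2})$. It is not assumed in what follows.

\begin{theorem}[{\cite[Theorem~1.1]{FIRT26}}]\label{thm:main}
Let $f$ satisfy $(f_1)$ and $(f_2)$. Then, for some $r_0\in(0,1)$,
problem \eqref{eq:main} has a positive radial solution
$u\in C^2(D_{r_0}\setminus\{0\})$ such that, as $r\downarrow0$,
\begin{gather}
 u(r)=\widetilde u(r)+O\Bigl(f(\widetilde u(r))F(\widetilde u(r))
      \sup_{0<\sigma\le r}\bigl(R_1(\sigma)+R_2(\sigma)\bigr)\Bigr),
      \label{eq:A}\\
 \left|\frac{u_r(r)}{\widetilde u_r(r)}-1\right|
 \le\frac C{\sqrt{1+\log(1/r^2)}}
      \sup_{0<\sigma\le r}\bigl(R_1(\sigma)+R_2(\sigma)\bigr),
      \label{eq:B}\\
 \frac{u_r(r)/f(u(r))}{v_r(r)/g(v(r))}\longrightarrow1.\label{eq:C}
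\end{gather}
\end{theorem}

We also recover the statement on the Dirichlet problem in
\cite[Corollary~1.1]{FIRT26}.

\begin{corollary}\label{cor:global}
Suppose that $(f_1)$ and $(f_2)$ hold, that $f\in C^1([0,\infty))$, and that
$f>0$ on $(0,\infty)$. Then, for some $R>0$, the solution $u$ continues to
a positive radial solution of \eqref{eq:main} that is continuous on
$\overline D_R\setminus\{0\}$ and vanishes on $\partial D_R$.
The functions $u$ and $f(u)$ are integrable on $D_R$, and $-\Delta u=f(u)$
holds in $\mathcal D'(D_R)$.
\end{corollary}

Let us describe the idea of the proof. In \cite{FIRT26} the solution is
sought as $\widetilde u+\theta$, so that $f$ is evaluated at an unknown
point. One must then estimate $f(\widetilde u+\theta)$ and its derivatives
uniformly in $\theta$, and use an energy with cross terms to absorb the
resulting errors. The approximating solutions are obtained there from a
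truncated integral equation, by contraction in a weighted norm.

We take as unknown the radius at which $u$ attains the value
$\widetilde u(r)$. Then $f$ is only evaluated along the known function
$\widetilde u$, and no nonlinear estimate for $f$ is needed. The equation
is transformed exactly into the system \eqref{eq:LV}, whose only
nonlinearity is $e^z-1$. Its natural energy has two terms and satisfies the
identity \eqref{eq:identity}, with no error terms to absorb. Beyond
calculus, we use only the existence and continuation theorems for ordinary
differential equations and the Arzel\`a--Ascoli theorem.

Several ingredients have earlier sources. The scheme of imposing zero data
at a finite terminal point, bounding an energy uniformly, and passing to a
limit is taken from \cite{FIRT26}. Lemma~\ref{lem:coeff} is a form of the
residual estimate \cite[Lemma~3.1]{FIRT25}, and we include its proof.
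The term $\log\kappa$ in \eqref{eq:tau} is analogous to the logarithmic
correction in the expansion of \cite{KK25}, where a Lyapunov function is
also used to study the bifurcation diagram. Regarding the radius as a
function of $u$ is a classical device \cite{PS83}, as is the reduction of
Emden--Fowler equations to Lotka--Volterra systems \cite{BV82,BG10}.
The energy is Volterra's \cite{V26}. Our contribution is the change of
variables in Lemma~\ref{lem:reduction}, which makes that energy applicable
to \eqref{eq:main}.

Theorem~\ref{thm:main} and Corollary~\ref{cor:global} are proved in
Section~\ref{sec:proofs}. The letter $C$ stands for positive constants that
depend only on $f$.

\section{Proofs of the main results}\label{sec:proofs}

We begin by rewriting the equation as a first order system. Next we bound
the solutions of this system that vanish at a terminal point. A limit of
these solutions gives the singular solution.

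\subsection{The coefficient estimate and the reduced system}

Put $t=\log(1/r^2)$ and
\[
 U(t)=u(r),\qquad \phi(t)=\widetilde u(r),\qquad \psi(t)=v(r),\qquad
 \delta(t)=\sup_{0<\sigma\le r}\bigl(R_1(\sigma)+R_2(\sigma)\bigr).
\]
The function $\delta$ is nonincreasing, and the equation in
\eqref{eq:main} reads
\begin{equation}\label{eq:ode}
 U''+\tfrac14e^{-t}f(U)=0.
\end{equation}
By \eqref{eq:profile} we have $F(\phi)=G(\psi)=e^{-\ell}$, where
$\ell(t)=t-\log\bigl(B(t+1)/4\bigr)$. Note that $\ell/t\to1$ and
$\ell'=t/(t+1)$. Since $F\in C^3$ and $F'=-1/f<0$, the function $\phi$ is of
class $C^3$ for large $t$ and tends to infinity. Differentiating, we get
\begin{equation}\label{eq:slope}
 \frac{\phi'}{f(\phi)}=\frac{\psi'}{g(\psi)}=\frac B4te^{-t},
 \qquad\text{that is,}\qquad
 \phi'=\ell'f(\phi)F(\phi),\quad \psi'=\ell'g(\psi)G(\psi).
\end{equation}
Define
\[
 \lambda=-\frac{\phi''}{\phi'},\qquad \kappa=Bt\lambda.
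\]
For the model, $\psi=t^{1-1/B}$ or $\psi=\log t$, and in both cases
$-\psi''/\psi'=1/(Bt)$. Thus $\kappa\equiv1$ when $f=g$. In general we have
the following estimate.

\begin{lemma}\label{lem:coeff}
We have $\delta(t)\to0$ as $t\to\infty$, and for large $t$,
\begin{equation}\label{eq:kappa}
 |\kappa(t)-1|+t|\kappa'(t)|\le C\delta(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $a_f=1-f'(\phi)F(\phi)$ and $a_g=1-g'(\psi)G(\psi)$. Since
$(f'F)'=f''F-f'/f$, it follows from \eqref{eq:Bj} and \eqref{eq:slope} that
\begin{equation}\label{eq:a}
 a_f=\frac1{\ell\,B_1[f](\phi)},\qquad
 a_f'=-\frac{\ell'}{\ell^2B_2[f](\phi)},
\end{equation}
and likewise for $a_g$. Hence
\begin{equation}\label{eq:R}
 |a_f-a_g|=\frac{R_1}\ell,\qquad |a_f'-a_g'|=\frac{\ell'R_2}{\ell^2}.
\end{equation}
The logarithmic derivative of $\phi'=\frac B4te^{-t}f(\phi)$ is
$-\lambda=1/t-1+\ell'(1-a_f)$. This and the same computation for $\psi$ give
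\begin{equation}\label{eq:lambda}
 \lambda=\ell'a_f-\frac1{t(t+1)},\qquad
 \frac1{Bt}=\ell'a_g-\frac1{t(t+1)}.
\end{equation}
The second identity says that $a_g=1/(Bt)+(1+1/B)/t^2$, so $ta_g\to1/B$ and
$t^2a_g'\to-1/B$. By $(f_2)$ and \eqref{eq:a} we have $a_f\to0$ and
$t^2a_f'\to-1/B$, and integration over $(t,\infty)$ yields $ta_f\to1/B$.
Thus \eqref{eq:R} shows that $R_1,R_2\to0$, that is, $\delta\to0$.
Finally, subtracting the two identities in \eqref{eq:lambda}, we find
\[
 \kappa-1=\frac{Bt^2}{t+1}\,(a_f-a_g).
\]
The first factor is $O(t)$ and has a bounded derivative, so \eqref{eq:kappa}
follows from \eqref{eq:R}.
\end{proof}

In particular, $\kappa\to1$, $\kappa'/\kappa=O(\lambda\delta)$, and
$(1/\lambda)'=B/\kappa-Bt\kappa'/\kappa^2\to B\ge1$. We may therefore fix
first $K>0$ and then $t_0\ge1$ so that, on $[t_0,\infty)$, we have
$\phi>s_0$, the bound \eqref{eq:kappa}, and
\begin{equation}\label{eq:t0}
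 \frac12\le\kappa\le2,\qquad 0<\lambda\le1,\qquad
 \Bigl(\frac1\lambda\Bigr)'\ge\frac12,\qquad
 \Bigl(\frac{\kappa'}\kappa\Bigr)^2\le K\lambda^2\delta^2,\qquad
 K\delta^2<\frac13.
\end{equation}

We look for $U$ in the form $U(\tau(t))=\phi(t)$. The next lemma constructs
$\tau$ from a solution of the system
\begin{equation}\label{eq:LV}
 p'=\lambda(e^q-1),\qquad
 q'=-(e^p-1)+2\lambda(e^q-1)-\frac{\kappa'}\kappa.
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $(p,q)$ solve \eqref{eq:LV} on $[t_0,\infty)$, and put
\begin{equation}\label{eq:tau}
 \tau=t+2p-q-\log\kappa.
\end{equation}
Then $\tau$ is strictly increasing, $U=\phi\circ\tau^{-1}$ is a $C^2$
solution of \eqref{eq:ode} on the range of $\tau$, and
\begin{equation}\label{eq:derivs}
 U'(\tau(t))=\phi'(t)e^{-p(t)},\qquad
 U''(\tau(t))=-\lambda(t)\phi'(t)e^{q(t)-2p(t)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:LV}, $\tau'=1+2p'-q'-\kappa'/\kappa=e^p$. Hence $\tau$ is a
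$C^2$ diffeomorphism onto its range. Differentiating $U(\tau)=\phi$ twice,
we obtain $U'(\tau)=\phi'e^{-p}$ and
\[
 U''(\tau)=e^{-2p}(\phi''-\phi'p')=-\phi'e^{-2p}(\lambda+p')
 =-\lambda\phi'e^{q-2p}.
\]
Since $\kappa e^{q-2p}=e^{t-\tau}$ by \eqref{eq:tau}, we conclude from
\eqref{eq:slope} that
\[
 U''(\tau)=-\frac{\phi'}{Bt}\,e^{t-\tau}=-\frac14e^{-\tau}f(\phi)
 =-\frac14e^{-\tau}f(U(\tau)).\qedhere
\]
\end{proof}

\subsection{The energy estimate}

Let $\Phi(z)=e^z-1-z\ge0$. We shall use the inequalities
\begin{equation}\label{eq:Phi}
 \frac{z^2}6\le\Phi(z)\le2(e^z-1)^2\quad(|z|\le1),\qquad
 \Phi(z)>\frac13\quad(|z|\ge1).
\end{equation}
The first is Taylor's formula. The second holds because
$\Phi(z)\le z(e^z-1)$ by convexity and $|z|\le2|e^z-1|$ for $z\ge-1$.
The third holds because $\Phi(-1)=1/e$ and $\Phi(1)=e-2$.

\begin{lemma}\label{lem:energy}
For every $M>t_0$, the solution of \eqref{eq:LV} with $p(M)=q(M)=0$ exists
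on $[t_0,M]$ and satisfies
\begin{equation}\label{eq:bound}
 |q(t)|+\sqrt t\,|p(t)|\le C\delta(t)
\end{equation}
there, with $C$ independent of $M$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:LV} is continuous in $t$ and smooth in
$(p,q)\in\R^2$, so the solution exists on a maximal interval
$J\subset[t_0,M]$ containing $M$. On $J$ define
\[
 E=\Phi(q)+\frac{\Phi(p)}\lambda.
\]
When we differentiate $E$, the two terms containing $(e^p-1)(e^q-1)$
cancel, and there remains
\begin{equation}\label{eq:identity}
 E'=2\lambda(e^q-1)^2+\Bigl(\frac1\lambda\Bigr)'\Phi(p)
     -\frac{\kappa'}\kappa(e^q-1).
\end{equation}
By Young's inequality and \eqref{eq:t0}, the last term is at most
$\lambda(e^q-1)^2+K\lambda\delta^2/4$ in absolute value.
Hence \eqref{eq:t0} and \eqref{eq:Phi} give
\begin{equation}\label{eq:ineq}
 E'\ge\frac\lambda2\bigl(E-K\delta^2\bigr)
 \qquad\text{wherever }|q|\le1.
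\end{equation}

We claim that $E\le K\delta^2$ on $J$. If this fails at a point $a$, choose
$m$ with
\[
 K\delta(a)^2<m<\min\{E(a),1/3\}.
\]
Since $E(M)=0$, there is a first point $b\in(a,M)$ with $E(b)=m$, and
$E'(b)\le0$. On the other hand, $\Phi(q(b))\le m<1/3$ forces $|q(b)|<1$,
and $K\delta(b)^2\le K\delta(a)^2<m$. So $E'(b)>0$ by \eqref{eq:ineq}.
This contradiction proves the claim.

Since $\lambda\le1$, it follows that $\Phi(p),\Phi(q)\le E<1/3$. Thus
$|p|,|q|<1$ on $J$, and therefore $J=[t_0,M]$. By \eqref{eq:Phi},
\[
 q^2+\frac{p^2}\lambda\le6E\le6K\delta^2,
\]
which gives \eqref{eq:bound} because $1/\lambda=Bt/\kappa\ge t/2$.
\end{proof}

\begin{remark}\normalfont
The unknowns compare $U$ and $\phi$ at points where they take the same
value. By \eqref{eq:derivs}, $e^{-p}$ is the ratio of $U'$ to $\phi'$, and
$e^q$ is the ratio of $U''/(U')^2$ to $\phi''/(\phi')^2$.
For $X=e^p$ and $Y=e^q$, the system \eqref{eq:LV} becomes
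\[
 X'=\lambda X(Y-1),\qquad
 Y'=Y\Bigl(1-X+2\lambda(Y-1)-\frac{\kappa'}\kappa\Bigr).
\]
If $\lambda$ is frozen and the last two terms are deleted, this is the
classical predator--prey system and $E$ is its first integral. Both the term
$2\lambda(Y-1)$ and the growth of $1/\lambda$ make $E$ increase. The first
controls $q$ and the second controls $p$, which is why $E$ needs no cross
term.
\end{remark}

\subsection{Passage to the limit and completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:energy} with $M=n\to\infty$. The resulting solutions
are uniformly bounded, and by \eqref{eq:LV} their derivatives are uniformly
bounded on compact intervals. By the Arzel\`a--Ascoli theorem, a subsequence
converges locally uniformly on $[t_0,\infty)$. The limit $(p,q)$ satisfies
\eqref{eq:bound} and the integrated form of \eqref{eq:LV}, hence
\eqref{eq:LV} itself.

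Let $\tau$ and $U$ be given by Lemma~\ref{lem:reduction}. By
\eqref{eq:kappa}, \eqref{eq:tau}, and \eqref{eq:bound},
\begin{equation}\label{eq:shift}
 |\tau(t)-t|\le C\delta(t)\longrightarrow0.
\end{equation}
So $U$ solves \eqref{eq:ode} on $[\tau(t_0),\infty)$, with $U>s_0$, $U'>0$,
and $U\to\infty$. Consequently $u(r)=U(\log(1/r^2))$ is a positive radial
solution of \eqref{eq:main} in a small punctured disk. It remains to check
the three estimates.

By \eqref{eq:derivs}, we have
$-B\tau\,U''(\tau)/U'(\tau)=(\tau/t)\,\kappa\,e^{q-p}\to1$.
As $\tau$ takes all large values, this means that
\begin{equation}\label{eq:slow}
 -Bt\,\frac{U''(t)}{U'(t)}\longrightarrow1\qquad(t\to\infty).
\end{equation}
By \eqref{eq:ode} and \eqref{eq:slope}, the quotient in \eqref{eq:C} equals
$-U'/(BtU'')$. This proves \eqref{eq:C}.

Next, \eqref{eq:slow} shows that $|(\log U')'(t)|\le2/t$ for large $t$.
For such $t$ and every $\xi$ between $t$ and $\tau(t)$, we deduce from
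\eqref{eq:derivs}, \eqref{eq:bound}, and \eqref{eq:shift} that
\begin{equation}\label{eq:compare}
 \left|\log\frac{U'(\xi)}{\phi'(t)}\right|
 \le\left|\log\frac{U'(\xi)}{U'(\tau(t))}\right|+|p(t)|
 \le\frac{C|\tau(t)-t|}t+|p(t)|
 \le\frac{C\delta(t)}{\sqrt t}.
\end{equation}
Since $u_r/\widetilde u_r=U'(t)/\phi'(t)$, the choice $\xi=t$ gives
\eqref{eq:B}. Finally, the mean value theorem, \eqref{eq:shift}, and
\eqref{eq:compare} yield
\[
 |U(t)-\phi(t)|=|U(t)-U(\tau(t))|\le C\phi'(t)\delta(t).
\]
As $\phi'\le f(\phi)F(\phi)$ by \eqref{eq:slope}, this is \eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
Fix a large $t_1$ and continue $U$ to the left of $t_1$ as long as it is
positive. By \eqref{eq:ode} it is concave, so
\[
 0<U(t)\le U(t_1)-U'(t_1)(t_1-t)\qquad\text{for }t<t_1,
\]
where $U'(t_1)>0$. The continuation therefore ends at a finite point $t_*$.
Since $f$ is bounded on $[0,U(t_1)]$, the function $U''$ is bounded on
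$(t_*,t_1]$. Hence $U$ and $U'$ have limits at $t_*$, and maximality forces
$U(t_*)=0$. Put $R=e^{-t_*/2}$.

By \eqref{eq:slow}, $(\log U')'\le-1/(2Bt)$ for large $t$, so $U'\to0$ and
$U=o(t)$. In the variable $r$, this says that $ru_r\to0$ and
$u=o(|\log r|)$. In particular $u\in L^1(D_R)$, and by \eqref{eq:ode},
\[
 \int_{D_R}f(u)\,dx=\pi\int_{t_*}^\infty e^{-t}f(U)\,dt
 =4\pi U'(t_*)<\infty.
\]
For $\zeta\in C_c^\infty(D_R)$, Green's formula gives
\[
 \int_{D_R\setminus D_r}\bigl(u\Delta\zeta+f(u)\zeta\bigr)\,dx
 =O\bigl(ru(r)+r|u_r(r)|\bigr),
\]
and the right side tends to zero as $r\downarrow0$. Hence the equation holds
in $\mathcal D'(D_R)$.
\end{proof}

\end{document}
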